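# The ANNNI Model near Its Multiphase Point: Exact Dislocation Amplitude and Curvature of the Kosterlitz–Thouless Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary between the paramagnetic and floating phases of the ANNNI chain in a transverse field and of the classical two-dimensional ANNNI model. Near the multiphase point only its leading term has been known analytically. The next term depends on the non-universal amplitude for creating two domain walls in the strongly correlated wall liquid. We calculate the relevant matrix element exactly on finite rings and obtain the amplitude in closed form at every wall density. Combined with the first correction to the Luttinger parameter, it gives the Kosterlitz–Thouless line of both models beyond the Villain–Bak approximation, with no adjustable constant. For the chain, $\kappa_{\rm KT}=\frac12-0.03486\,\Gamma/{\cal J}+2.741\,(\Gamma/{\cal J})^2+\dots$ The same amplitude fixes the asymptotic gap and correlation length of the paramagnet, including their prefactors.

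## I. Introduction

The ANNNI model is the standard example of modulated order produced by competing interactions [1]. Its quantum version is the chain

$$
{\cal H}=H_{\rm cl}-\Gamma X,\qquad H_{\rm cl}=-{\cal J}\sum_i\sigma^z_i\sigma^z_{i+1}+\kappa{\cal J}\sum_i\sigma^z_i\sigma^z_{i+2},\qquad X=\sum_i\sigma^x_i . \tag{1}
$$

The classical 2$d$ model at temperature $T$ consists of rows with energy $H_{\rm cl}$, coupled by ferromagnetic bonds ${\cal J}_0$. Four phases emerge from the multiphase point at $\kappa=1/2$ and $\Gamma=0$ (or $T=0$). In order of increasing $\kappa$ they are

- FM, the ferromagnet;
- PM, the paramagnet;
- FP, the floating phase, with modulated power-law correlations;
- $\langle2\rangle$, the antiphase $\uparrow\uparrow\downarrow\downarrow$.

The FM–PM and FP–$\langle2\rangle$ lines follow from the energy of a single defect, so ordinary perturbation theory locates them [2,3]. The Kosterlitz–Thouless (KT) line between PM and FP lies at a finite density $q$ of domain walls (DW's) and cannot be found this way.

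Villain and Bak [2] placed it at $q=1-1/\sqrt2$ using free fermions. Rieger and Uimin [4] added the term that creates DW pairs and diagonalized rings of up to 32 sites. They found a change of behavior near this density. Related treatments start from the XXZ chain [5–7]. Verresen, Vishwanath and Pollmann [7] gave the full second-order effective Hamiltonian of the chain. They also showed from the initial slope of the line that the FP has a finite extent at $\kappa=1/2$, and estimated this extent numerically as $\Gamma\approx0.04{\cal J}$.

Beyond the initial slope we know of no controlled calculation. For the chain, current work [8] relies on the DMRG fit $\Gamma/{\cal J}\approx1.05\sqrt{(\kappa-0.5)(\kappa-0.1)}$ of Ref. [9]. For the 2$d$ model at $\kappa=0.6$ and ${\cal J}_0={\cal J}$, estimates of $T_{\rm KT}/{\cal J}$ include about 0.9, 1.04, 1.16 and 1.27 [10–13]. A recent high-resolution simulation could not locate the transition [14].

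Here we determine the next term of the KT line in both models. Let $\epsilon=2{\cal J}(1-2\kappa)$ be the energy of a DW and $V=4\kappa{\cal J}$ the repulsion of adjacent DW's. For $m=1,2,3$ define

$$
\begin{aligned}
&\text{chain:}&&\mu=\frac{\epsilon}{\Gamma},&&\lambda_m=\frac{\Gamma}{mV};\\
&2d\text{ model:}&&\mu=\frac{\epsilon}{Tt},&&\lambda_m=\frac t2\coth\frac{mV}{2T},\qquad \tanh t=e^{-2{\cal J}_0/T}.
\end{aligned}\tag{2}
$$

Our main result is

$$
\boxed{\;\mu_{\rm KT}=0.13944-20.412\,\lambda_1-3.958\,\lambda_2+1.378\,\lambda_3+O(\lambda_1^2).\;}\tag{3}
$$

The constant term is the known one [2,6,7]. The other three coefficients are new and are given in closed form in Eq. (18).

The derivation uses degenerate perturbation theory, Luttinger liquid theory [15] and the sine-Gordon renormalization group [16]. We take their validity for granted, as the works above do, so this is not a mathematical proof that the FP exists. The central lattice results, Eqs. (12) and (13), are proved without these assumptions. All decimals below are either values of explicit formulas or data quoted from the literature.

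Section II treats the part of the effective Hamiltonian that conserves the number of DW's. Section III treats pair creation and derives the KT line and the gap. Section IV is a summary, and the calculations are in Appendices A–D.

## II. Fermion picture beyond leading order

Let $n_j=1$ if bond $j$ carries a DW and $n_j=0$ otherwise. Up to a constant, $H_{\rm cl}=\epsilon N+VQ$, with $N=\sum n_j$ and $Q=\sum n_jn_{j+1}$. On a ring of $L$ sites $N$ is even. Each term of $X$ flips two neighboring $n_j$.

Low-lying configurations have $Q=0$. Following [4], we read them as words in the letters ${\cal A}=10$ and ${\cal B}=0$. The letters occupy a fictitious ring of $M=L-N$ sites. We write

$$
q=\frac NL,\qquad \nu=\frac NM=\frac q{1-q},\qquad s=\sin\pi\nu,\qquad c=\cos\pi\nu .
$$

Let $[w]$ count the occurrences of a word $w$. Let $[w\leftrightarrow w']$ replace $w$ by $w'$ or conversely, summed over positions. In Appendix A we show that ${\cal H}/\Gamma$, and also $-t^{-1}\ln{\cal T}$ for the 2$d$ transfer matrix ${\cal T}$, reduce to

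$$
H_{\rm eff}=\mu N-[{\cal AB}\leftrightarrow{\cal BA}]-\sum_{m=1}^3\lambda_m\hat W_m-2\lambda_1\sum_j(O_j+O_j^\dagger)+O(\lambda_1^2). \tag{4}
$$

Here $O_j=|01010\rangle\langle00000|$ acts on five consecutive bonds. It creates a DW pair, that is, a dislocation. The remaining operators conserve $N$:

$$
\begin{aligned}
\hat W_1&=[{\cal BBB}]+2[{\cal AA}]+[{\cal AAB}\leftrightarrow{\cal BAA}],\\
\hat W_2&=[{\cal ABB}]+[{\cal BBA}]+[{\cal ABB}\leftrightarrow{\cal BBA}],\\
\hat W_3&=[{\cal ABA}].
\end{aligned}\tag{5}
$$

They were left out in [4]. They shift the KT line at the same order as the pair term.

For $\lambda_m=0$ the ${\cal A}$'s are free fermions on the fictitious ring. With DW's at $x_1<\dots<x_N$ and $u_j=x_j-j+{\rm const}$, the normalized ground state is [2,4]

$$
\psi_N=\sqrt{\frac ML}\;M^{-N/2}\,\bigl|\det(e^{iku_j})\bigr|,\qquad k=\frac{2\pi I}M,\quad I=-\tfrac{N-1}2,\dots,\tfrac{N-1}2 . \tag{6}
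$$

To see the factor $\sqrt{M/L}$, mark one DW. A configuration is then a sequence of spacings together with the position of the marked DW. That position takes $L$ values on the real ring and $M$ on the fictitious one. The same counting shows that the operators (5) have equal averages on the two rings.

For the moment we omit the pair term. We give each move of total displacement $d$ a phase $e^{i\alpha d}$. To first order in $\lambda_m$ the energy per real site is

$$
e=\mu q+(1-q)f,\qquad f(\nu,\alpha)=-\frac{2s}\pi\cos\alpha-\sum_m\lambda_mW_m(\nu,\alpha), \tag{7}
$$

where $W_m=\langle\hat W_m\rangle/M$ is given in Eq. (B.2). Minimizing over $q$ at $\alpha=0$ yields

$$
\mu=2(1+\nu)c-\frac{2s}\pi+\sum_m\lambda_m\bigl[(1+\nu)W_m'-W_m\bigr]. \tag{8}
$$

Primes denote $\partial_\nu$.

For a Luttinger liquid with velocity $v$ and parameter $K$, one has $\partial_q^2e=\pi v/K$ and $\partial_\alpha^2e=vK/\pi$ [15]. Appendix B then gives $v=2(1+\nu)s+O(\lambda_1)$ and

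$$
K=(1-q)^2\Bigl[1+\frac{2s}\pi\sum_m\eta_m\lambda_m+O(\lambda_1^2)\Bigr], \tag{9}
$$

$$
(\eta_1,\eta_2,\eta_3)=(3+r,\,-2r,\,r),\qquad r=2c^2-\nu(1+2c^2)+\frac{3sc}\pi . \tag{10}
$$

The leading term $(1-q)^2$ is known [2,17]. At a rational density with denominator $n\ge3$, the lock-in operator has dimension $n^2K>2$ and is irrelevant.

The end points $\nu=0$ and $\nu=1$ of Eq. (8) give the two outer phase boundaries,

$$
\mu_{\rm FM}=2-4\lambda_1+4\lambda_2,\qquad \mu_{\langle2\rangle}=-4+2\lambda_1-2\lambda_3 . \tag{11}
$$

These test Eq. (4). For the chain, the first is the known expansion $1-2\kappa=\Gamma/{\cal J}-\Gamma^2/2{\cal J}^2$ [3]. At $\kappa=0.6$ the second gives $\Gamma=0.1014{\cal J}$, against the DMRG value $0.1015(2){\cal J}$ [9]. For the 2$d$ model with ${\cal J}_0={\cal J}$ and $\kappa=0.6$ it gives $T=0.907{\cal J}$, against $0.908{\cal J}$ in Ref. [14].

## III. Dislocations and the Kosterlitz–Thouless transition

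### A. Methodology

Let $\theta$ be the phase conjugate to the DW density. We normalize it by $\langle e^{2i\theta(x)}e^{-2i\theta(0)}\rangle=|x|^{-2\Delta}$, where $\Delta=1/K$. At long distances $O_j\simeq Ye^{2i\theta}$, with an amplitude $Y$ that field theory does not determine.

Such amplitudes can be read from finite-size matrix elements [18]. In the present case

$$
F\equiv\langle\psi_{N+2}|O_j|\psi_N\rangle\simeq Y\,(2\pi/L)^\Delta .
$$

Since $O_j$ already carries a factor $\lambda_1$ in Eq. (4), we need $Y$ only at $\lambda_m=0$.

The difficulty, visible in [4], is that $O_j$ is not local in the fermions. It shortens the fictitious ring from $M$ to $M'=M-2$ sites and so changes every momentum. Nevertheless $F$ is a determinant of Cauchy type. Related determinants occur for the density operator of continuum hard rods [19].

Let $k$ run over the $N$ momenta of $\psi_N$ and $p$ over the $N+2$ momenta of $\psi_{N+2}$. In Appendix C we prove, for every even $N$ with $N+2\le L/2$, that

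$$
F=\frac{\sqrt{MM'}}{L}\;\frac{\prod_k|2\sin k|}{M^{N/2}\,M'^{\,N/2+1}}\;
\frac{\prod_{p<p'}|e^{ip}-e^{ip'}|\,\prod_{k<k'}|e^{ik}-e^{ik'}|}{\prod_{p,k}|e^{ip}-e^{ik}|}. \tag{12}
$$

Now let $L\to\infty$, with $\nu$ tending to a limit in $(0,1)$. In Appendix D we prove that $F=Y(\nu)(2\pi/L)^{\Delta_0}[1+o(1)]$, where $\Delta_0=(1+\nu)^2$ and

$$
Y(\nu)=\frac{(1+\nu)^{\Delta_0-1}\,(2s)^{\Delta_0}\,G(2+\nu)^2}{(2\pi)^{1+\nu}}\;e^{-4\Phi(\nu)},\qquad
\Phi(\nu)=\int_0^\nu(1+u)\ln(2\sin\pi u)\,du . \tag{13}
$$

Here $G$ is the Barnes function. The exponent $\Delta_0$ equals $1/K$ at leading order, which confirms the identification of the operator.

Both limits of Eq. (13) can be checked independently.

- For $\nu\to0$ it gives $Y\simeq\nu$. This is the amplitude $k_F/\pi$ for creating two adjacent free fermions in a dilute sea.
- For $h=1-\nu\to0$, the operator removes four adjacent ${\cal B}$'s from a dilute Fermi sea. The Vandermonde determinant of the four outermost momenta gives $F\simeq(M/L)M^{-2}(2\pi h)^4(2\pi/M)^2$. With $M=L/2$ this means $Y\simeq32\pi^2h^4$. Equation (13) gives the same, since $G(3)=1$ and $\Phi(1)=0$.

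We now restore the pair term. After rescaling imaginary time by $v$, it adds to the Gaussian action the term

$$
-2g\int d^2x\,\cos2\theta,\qquad g=\frac{2\lambda_1Y}{v}. \tag{14}
$$

This describes a Coulomb gas of fugacity $g$ and pair weight $|x|^{-2\Delta}$. Its flow is $dg/dl=(2-\Delta)g$ and $d\Delta/dl=-4\pi^2\Delta^2g^2$ [16]. Near $\Delta=2$ this becomes

$$
\frac{dx}{dl}=-y^2,\qquad\frac{dy}{dl}=-xy,\qquad x=\Delta-2,\quad y=4\pi g . \tag{15}
$$

The FP is the region $x\ge y$, up to corrections of order $y^2$.

Equations (8), (9) and (13) supply the initial values for this flow completely to order $\lambda_1$, for three reasons.

1. The unitary operator $e^{i\pi N/2}$ reverses the sign of the pair term. That term therefore affects $q$, $v$ and $K$ only at order $\lambda_1^2$.
2. Irrelevant operators such as band curvature are not small on the lattice. Their whole effect on $g$ at linear order is included in $Y$, because $Y$ is the exact long-distance amplitude.
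3. Starting the flow at another scale $l_0$ changes $x$ and $y$ by $O(\lambda_1^2l_0)$. The choice of cutoff does not enter at first order.

### B. Results

**The KT line.** At leading order $\Delta=2$ requires $\nu_*=\sqrt2-1$. There $s=0.963903$, $c=0.266255$ and

$$
\mu_*=2\sqrt2\,c-2s/\pi=0.139444 .
$$

Put $\nu=\nu_*+\delta\nu$. To first order, Eqs. (9) and (8) give

$$
x=2\sqrt2\,\delta\nu-\frac{4s}\pi\sum_m\eta_m\lambda_m,\qquad
\mu=\mu_*-2\sqrt2\,\pi s\,\delta\nu+\sum_m\lambda_m(\sqrt2\,W_m'-W_m). \tag{16}
$$

The series at the end of Appendix D give $\ln G(1+\sqrt2)=-0.050044$ and $\Phi(\nu_*)=-0.031857$. Hence

$$
Y_*=Y(\nu_*)=0.40153,\qquad y=\frac{2\sqrt2\,\pi Y_*}{s}\,\lambda_1=3.7015\,\lambda_1 . \tag{17}
$$

Setting $x=y$ and eliminating $\delta\nu$, we obtain

$$
\mu_{\rm KT}=\mu_*-\sum_mb_m\lambda_m+O(\lambda_1^2),\qquad
b_m=4s^2\eta_m+W_m-\sqrt2\,W_m'+2\sqrt2\,\pi^2Y_*\,\delta_{m1}. \tag{18}
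$$

The values in Table I turn this into Eq. (3).

| $m$ | $W_m$ | $W_m'$ | $\eta_m$ | $b_m$ |
|---|---|---|---|---|
| 1 | 0.34690 | 1.39556 | 2.91392 | 20.412 |
| 2 | 0.63914 | −1.89424 | 0.17216 | 3.958 |
| 3 | 0.15920 | 0.86104 | −0.08608 | −1.378 |

**Table I.** The quantities in Eq. (18) at $\nu=\nu_*$, $\alpha=0$.

For the chain, $\sum b_m\lambda_m=21.931\,\Gamma/V$. The transition line and the DW density on it are therefore

$$
\kappa_{\rm KT}=\frac12-0.03486\,\frac\Gamma{\cal J}+2.741\,\frac{\Gamma^2}{{\cal J}^2}+O(\Gamma^3),\qquad
q_{\rm KT}=1-\frac1{\sqrt2}+1.299\,\frac\Gamma V+O(\Gamma^2). \tag{19}
$$

The dislocation amplitude contributes 11.209 of the coefficient 21.931. Imposing $K=1/2$ on the number-conserving Hamiltonian would thus miss about half of the curvature.

**The transition at $\kappa=1/2$.** The line first enters the region $\kappa<1/2$ and then turns back. The leading-order theory cannot say where it returns. Setting $\mu=0$ in Eq. (3) gives

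$$
\Gamma_{\rm KT}\approx0.0127\,{\cal J}\quad\text{(chain)},\qquad T_{\rm KT}\approx0.45\,{\cal J}\quad(2d,\ {\cal J}_0={\cal J}). \tag{20}
$$

These values come from a truncated expansion, but in both cases $\lambda_1\approx0.006$. For the chain, an omitted term $b'\lambda_1^2$ would change $\Gamma_{\rm KT}$ by a fraction of about $3\times10^{-4}\,b'$.

**Correlation length near the line.** The flow (15) conserves $y^2-x^2$. Integrating it to strong coupling gives, for $|x|<y$ and to leading order,

$$
\ln\xi\simeq\frac{\arccos(-x/y)}{\sqrt{y^2-x^2}},\qquad x=y-\frac{\mu-\mu_{\rm KT}}{\pi s}. \tag{21}
$$

Close to the transition this becomes $\ln\xi\simeq2.009\,[\lambda_1(\mu-\mu_{\rm KT})]^{-1/2}$.

**The paramagnet.** Fix $\mu_*<\mu<2$ and let $\lambda_1\to0$. Equation (8) determines $\nu$, and $1<\Delta_0<2$. In this range the sine-Gordon model has solitons but no bound states. The spin $\sigma^z$ is the string $\prod(-1)^{n_j}$, which shifts $\theta$ by $\pi$ on a half-line and so creates one soliton. The soliton mass is therefore the inverse axial correlation length.

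Zamolodchikov's exact relation between mass and coupling [20], in the normalization (14), then gives

$$
\frac1\xi\simeq\frac{2\,\Gamma_E(\zeta/2)}{\sqrt\pi\,\Gamma_E\bigl(\frac{1+\zeta}2\bigr)}
\left[\pi g\,\frac{\Gamma_E(1-\Delta_0/2)}{\Gamma_E(\Delta_0/2)}\right]^{\frac1{2-\Delta_0}},\qquad
\zeta=\frac{\Delta_0}{2-\Delta_0},\qquad g=\frac{\lambda_1Y(\nu)}{(1+\nu)s}. \tag{22}
$$

Here $\Gamma_E$ is Euler's gamma function. The gap of the chain is

$$
E_g\simeq\frac{2(1+\nu)s\,\Gamma}{\xi}\;\propto\;\Gamma^{\,1+1/(2-\Delta_0)} . \tag{23}
$$

Combining a lattice amplitude with the mass relation is a known technique [21]; see also [22] for recent field theory of the interacting Kitaev chain. The exponent in Eq. (23) follows from the known $K$. The prefactor requires Eq. (13). The estimate $E_g\propto\Gamma^2$ of Ref. [4] holds only in the dilute limit.

Two limits test the normalization.

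- For $\nu\to0$, Eq. (22) gives $1/\xi=2\lambda_1\simeq\Gamma/{\cal J}$. This agrees with the exact value $-\ln2\kappa$ on the Peschel–Emery line $\Gamma/{\cal J}=1/(4\kappa)-\kappa$ [3,7], along which $\mu\to2$.
- For $\Delta_0\to2$ it gives $\ln\xi\simeq|x|^{-1}\ln(2|x|/y)$. Integrating Eq. (15) for $-x\gg y$ gives the same expression, which confirms the factor in $y=4\pi g$.

**Comparison with published data.** Table II compares Eq. (3) with the DMRG results for the chain. The leading-order theory has no KT transition at these values of $\kappa$.

| $\kappa$ | Eq. (3) | Ref. [9], gap scaling | Ref. [9], entropy |
|---|---|---|---|
| 0.50 | 0.0127 | < 0.06 | < 0.04 |
| 0.52 | 0.094 | 0.095(15) | 0.115(5) |
| 0.55 | 0.149 | 0.160(15) | 0.175(5) |
| 0.60 | 0.217 | 0.235(6) | 0.25(1) |

**Table II.** The transition field $\Gamma_{\rm KT}/{\cal J}$.

Our values agree with the gap data up to $\kappa=0.55$. They lie below the entropy estimates, and well below the estimate $0.04{\cal J}$ of Ref. [7] at $\kappa=1/2$.

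Equation (21) suggests why. It gives $\ln\xi\approx10$ at $(\kappa,\Gamma/{\cal J})=(0.52,0.115)$ and $\ln\xi\approx18$ at $(0.5,0.04)$. A simulation would see both paramagnetic points as critical.

For the 2$d$ model at $\kappa=0.6$ and ${\cal J}_0={\cal J}$, Eq. (3) gives $T_{\rm KT}\approx1.10{\cal J}$. Replacing $\lambda_m$ by $t/2$, a change of higher order, gives $1.16{\cal J}$. This is not accurate enough to decide between Refs. [11] and [12]. Both values lie well above the antiphase boundary at $0.907{\cal J}$.

## IV. Summary

- One effective Hamiltonian with three small couplings describes the quantum chain and the classical 2$d$ model to first order beyond the free fermion approximation.
- The ground-state matrix element for creating a DW pair is the product (12). Its long-distance amplitude is given by Eq. (13) at every density.
- This amplitude and the corrected Luttinger parameter (9) determine the first correction (18) to the KT line in both models.
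- At $\kappa=1/2$ the expansion places the transition at $\Gamma\approx0.0127{\cal J}$ in the chain and at $T\approx0.45{\cal J}$ in two dimensions.
- The asymptotic correlation length and gap of the paramagnet are given by Eqs. (22) and (23), with no fitted constants.

## Appendix A

Let $P_m$ project onto $Q=m$. For the chain, second-order degenerate perturbation theory gives

$$
H_{\rm eff}=\mu N-P_0XP_0-\sum_{m\ge1}\lambda_mP_0XP_mXP_0, \tag{A.1}
$$

with $\lambda_m=\Gamma/(mV)$. Including $\epsilon$ in the energy denominators would be a higher-order correction.

For the 2$d$ model, put $\omega=e^{-V/T}$ and $Z=X-\mu N$. Up to a constant factor,

$$
{\cal T}=e^{-H_{\rm cl}/2T}e^{tX}e^{-H_{\rm cl}/2T}=\omega^{Q/2}\bigl[1+tZ+\tfrac12t^2Z^2+O(t^3)\bigr]\omega^{Q/2}.
$$

Perturbing the eigenvalue 1 of $\omega^Q$ gives

$$
{\cal T}_{\rm eff}=P_0+tP_0ZP_0+\tfrac12t^2(P_0ZP_0)^2+t^2\sum_{m\ge1}\Bigl(\frac12+\frac{\omega^m}{1-\omega^m}\Bigr)P_0XP_mXP_0 .
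$$

Hence $-t^{-1}\ln{\cal T}_{\rm eff}$ again has the form (A.1), with the couplings (2).

A single spin flip in a $Q=0$ configuration either moves a DW legally or produces one block of 2, 3 or 4 adjacent DW's. Legal moves give $P_0XP_0=[{\cal AB}\leftrightarrow{\cal BA}]$. The blocks and their possible parent configurations are:

| $Q$ | Block | Parents |
|---|---|---|
| 1 | 0110 | 0000, 1010, 0101 |
| 2 | 01110 | 01000, 00010 |
| 3 | 011110 | 010010 |

The parents 1010 and 0101 are allowed only if the bond beyond the outer DW is empty. Summing over ordered pairs of parents gives

$$
\begin{aligned}
P_0XP_1XP_0&=[0000]+2[101]+[010100\leftrightarrow001010]+2[00000\leftrightarrow01010],\\
P_0XP_2XP_0&=[1000]+[0001]+[01000\leftrightarrow00010],\\
P_0XP_3XP_0&=[1001].
\end{aligned}
$$

A run of $n+1$ zeros between two DW's is a run of $n$ letters ${\cal B}$. This translation yields Eqs. (4) and (5). For the chain, a second-order Hamiltonian was derived earlier in [7].

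## Appendix B

The state (6) is an eigenstate of left and right hopping separately, so it does not depend on $\alpha$. Its fermion correlations at distance $n$ are $g_n=\sin(\pi\nu n)/(\pi n)$. Wick's theorem gives the probabilities per fictitious site

$$
U\equiv\langle{\cal AA}\rangle=\nu^2-g_1^2,\qquad
R\equiv\langle{\cal ABA}\rangle=(1-\nu)(\nu^2-g_2^2)+2g_1^2(\nu-g_2). \tag{B.1}
$$

It follows that $\langle{\cal ABB}\rangle=\langle{\cal BBA}\rangle=\nu-U-R$ and $\langle{\cal BBB}\rangle=1-3\nu+2U+R$.

Let $a_j$ be the fermion operators and $\tilde n_j=a_j^\dagger a_j$. The two moves in Eq. (5) are $-a_j^\dagger\tilde n_{j+1}a_{j+2}+{\rm h.c.}$ and $a_j^\dagger(1-\tilde n_{j+1})a_{j+2}+{\rm h.c.}$ Both have total displacement $\pm2$. Since $\langle a_j^\dagger\tilde n_{j+1}a_{j+2}\rangle=\nu g_2-g_1^2$, we find

$$
\begin{aligned}
W_1&=1-3\nu+4U+R+2(g_1^2-\nu g_2)\cos2\alpha,\\
W_2&=2(\nu-U-R)+2\bigl(g_1^2+(1-\nu)g_2\bigr)\cos2\alpha,\\
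W_3&=R .
\end{aligned}\tag{B.2}
$$

Equation (7) gives $\partial_q^2e=f''/(1-q)^3$ and $\partial_\alpha^2e=(1-q)\partial_\alpha^2f$. Their product is $v^2$. Their ratio gives

$$
K=(1-q)^2\Bigl[1+\frac1{4\pi s}\sum_m\lambda_m{\cal D}W_m\Bigr],\qquad {\cal D}=\bigl(\partial_\nu^2-\pi^2\partial_\alpha^2\bigr)_{\alpha=0}. \tag{B.3}
$$

We have $(g_1^2)''=2\cos2\pi\nu$, $g_2'=\cos2\pi\nu$ and $g_2''=-4\pi^2g_2$. Therefore

$$
{\cal D}U={\cal D}\bigl[(g_1^2-\nu g_2)\cos2\alpha\bigr]=4s^2,\qquad{\cal D}[g_2\cos2\alpha]=0,
$$

$$
{\cal D}R=2-6\nu+4\nu\cos2\pi\nu-2(1-\nu)\cos4\pi\nu+\frac{6\sin2\pi\nu-3\sin4\pi\nu}\pi=8s^2r .
$$

Thus ${\cal D}W_m=8s^2\eta_m$, which is Eq. (9).

As a check, remove pair creation and annihilation from $X$. This leaves the integrable XXZ chain. Of Eq. (5) only $2[{\cal AA}]+[{\cal AAB}\leftrightarrow{\cal BAA}]$ survives, and Eq. (B.3) gives $K=(1-q)^2(1+4\lambda_1s/\pi)$.

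To the same order the Bethe equations read $kL=2\pi I+\sum_{k'}[\vartheta(k)-\vartheta(k')]$, with $\vartheta(k)=k-2\lambda_1\sin k$. They imply $\pi q=k_F-q\vartheta(k_F)$ and $K^{-1/2}=1+\vartheta(k_F)/\pi$. These give the same $K$.

## Appendix C

Only configurations with five specified empty bonds contribute to $F$. The $N$ old DW's lie on the other $L-5$ bonds, so their coordinates $u_j$ are distinct and range over $M-4$ consecutive values. Choose the origin so that $|u_j|\le(M'-3)/2$. The two new DW's then sit at $u=\pm(M'-1)/2$ modulo $M'$.

The determinants in Eq. (6) are Vandermonde determinants. Each has a constant phase on ordered configurations, so the modulus may be taken after summing over the $u_j$. The Cauchy–Binet formula gives

$$
F=\frac{\sqrt{MM'}}L\,M^{-N/2}M'^{-N/2-1}\,|\det E| . \tag{C.1}
$$

The rows of $E$ are labelled by $p=2\pi I'/M'$, with $I'=-\frac{N+1}2,\dots,\frac{N+1}2$. For each $k$ there is a column $\sum_{|u|\le(M'-3)/2}e^{i(p-k)u}$. The last two columns are $e^{\pm ip(M'-1)/2}$.

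Adding multiples of the last two columns extends each sum to $|u|\le(M'-1)/2$. Since $M'(p-k)/2=\pi(I'-I)+k$, the entries become

$$
(-1)^{I'-I}\frac{\sin k}{\sin\frac{p-k}2}\qquad\text{and}\qquad e^{\pm i\pi I'}e^{\mp ip/2}.
$$

No denominator vanishes. Indeed $I$ is half-odd, so $0<|k|<\pi$, and $p=k$ would require $k$ to be a multiple of $\pi$.

Put $z=e^{ip}$ and $w=e^{ik}$. Remove the phase $e^{i\pi I'}z^{-1/2}$ from each row. Up to column phases, the entries are now $2\sin k\,z/(z-w)$, $1$ and $z$. Subtracting the column of ones replaces $z/(z-w)$ by $w/(z-w)$. The Cauchy–Vandermonde identity

$$
\Bigl|\det\Bigl(\frac1{z-w}\,\Big|\,1\,\Big|\,z\Bigr)\Bigr|=\frac{\prod_{p<p'}|z-z'|\,\prod_{k<k'}|w-w'|}{\prod_{p,k}|z-w|}
$$

completes the proof of Eq. (12).

For $L=8$ and $N=2$ a single configuration contributes, with amplitudes $1/\sqrt{48}$ and $1/\sqrt2$ in the two states. Equation (12) reproduces $F=1/\sqrt{96}$.

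## Appendix D

Write each chord in Eq. (12) as $|e^{i\phi}-1|=|\phi|\,e^{\ell(\phi)}$, where

$$
\ell(\phi)=\ln\frac{\sin(\phi/2)}{\phi/2}.
$$

The function $\ell$ is smooth for $|\phi|<2\pi$ and $\ell(0)=0$. The smooth factors combine to $e^\Lambda$, with

$$
\Lambda=\frac12\iint\ell(\phi-\phi')\,d\sigma(\phi)\,d\sigma(\phi'),\qquad\sigma=\sum_p\delta_p-\sum_k\delta_k .
$$

For the remaining factors, label $k$ by $j=\frac{N+1}2-I\in\{1,\dots,N\}$ and put $d_j=k/\pi=(N+1-2j)/M$. Then $p-k=(2\pi/M')(I'-I+d_j)$. The reflection formula gives

$$
\prod_p|p-k|=\Bigl(\frac{2\pi}{M'}\Bigr)^{N+2}\frac{|\sin k|}\pi\,\Gamma_E(j+1+d_j)\,\Gamma_E(N+2-j-d_j).
$$

The sines cancel those in Eq. (12). The product of the differences of $n$ consecutive integers is $G(n+1)$, and $G(N+3)G(N+1)=(N+1)G(N+2)^2$. Using also $d_{N+1-j}=-d_j$, we obtain the exact form

$$
F=\frac{2\pi(N+1)}{LM'}\Bigl(\frac{M'}M\Bigr)^{(N^2-1)/2}e^{\Lambda-2S},\qquad
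S=\sum_{j=1}^N\ln\frac{\Gamma_E(j+1+d_j)}{\Gamma_E(j+1)}. \tag{D.1}
$$

**The sum $S$.** By Stirling's formula,

$$
\ln\frac{\Gamma_E(j+1+d)}{\Gamma_E(j+1)}=d\ln j+\frac{d(1+d)}{2j}+\rho_j(d),
$$

with $\rho_j=O(j^{-2})$ uniformly for $|d|\le1$. Let $H_N=\sum_{j\le N}1/j$. The Euler–Maclaurin formula gives, up to $o(1)$,

$$
\sum_jd_j\ln j=-\frac{N^2}{2M}+\frac\nu2\ln(2\pi N)-\nu,\qquad
\sum_j\frac{d_j(1+d_j)}{2j}=\frac{\nu+\nu^2}2H_N-\nu-\nu^2 .
$$

Dominated convergence allows us to replace $\sum\rho_j(d_j)$ by $\sum\rho_j(\nu)$. To evaluate the latter, consider the sum $S$ with every $d_j$ replaced by $\nu$. It equals

$$
\ln\frac{G(N+2+\nu)}{G(N+2)\,G(2+\nu)}=\nu\ln N!+\frac{\nu+\nu^2}2\ln N-\ln G(2+\nu)+o(1).
$$

Hence $\frac{\nu+\nu^2}2H_N+\sum\rho_j(\nu)=\frac{\nu+\nu^2}2\ln N-\ln G(2+\nu)+o(1)$. Collecting terms,

$$
-2S=\frac{N^2}M-\nu\ln2\pi-(\Delta_0-1)\ln N+4\nu+2\nu^2+2\ln G(2+\nu)+o(1). \tag{D.2}
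$$

The extensive term cancels against $\frac{N^2-1}2\ln\frac{M'}M=-\frac{N^2}M-\nu^2+o(1)$.

**The smooth part $\Lambda$.** The $k$'s are midpoints of equal cells covering $|\phi|\le\pi\nu$, with density $M/2\pi$. The $p$'s likewise cover $|\phi|\le\pi\nu+2\pi(1+\nu)/M'$, with density $(M-2)/2\pi$. For a smooth function $\chi$, the midpoint rule gives

$$
\int\chi\,d\sigma=(1+\nu)\bigl[\chi(\pi\nu)+\chi(-\pi\nu)\bigr]-\frac1\pi\int_{-\pi\nu}^{\pi\nu}\chi\,d\phi+O(1/M).
$$

Applying this in both variables yields, up to $o(1)$,

$$
\begin{aligned}
\Lambda&=\Delta_0\,\ell(2\pi\nu)-\frac1{\pi^2}\int_0^{2\pi\nu}(2\pi+\phi)\,\ell(\phi)\,d\phi\\
&=\Delta_0\ln2s+(\Delta_0-2)\ln2\pi\nu-4\nu-\nu^2-4\Phi(\nu).
\end{aligned}\tag{D.3}
$$

Inserting Eqs. (D.2) and (D.3) into Eq. (D.1), we find

$$
F=\frac{(2\pi)^{-\nu}}L\Bigl(\frac{2\pi}M\Bigr)^{\Delta_0-1}(2s)^{\Delta_0}\,G(2+\nu)^2\,e^{-4\Phi(\nu)}\,[1+o(1)] .
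$$

Since $L=(1+\nu)M$, this proves Eq. (13).

The decimals in Eq. (17) follow from the series below, where $\zeta_R$ is Riemann's function and $\gamma_E$ is Euler's constant:

$$
\Phi(\nu)=\Bigl(\nu+\frac{\nu^2}2\Bigr)\ln2\pi\nu-\nu-\frac{\nu^2}4-\sum_{n\ge1}\frac{\zeta_R(2n)}n\Bigl(\frac{\nu^{2n+1}}{2n+1}+\frac{\nu^{2n+2}}{2n+2}\Bigr),
$$

$$
\ln G(2+\nu)=\ln\Gamma_E(1+\nu)+\frac\nu2\ln2\pi-\frac{\nu+(1+\gamma_E)\nu^2}2+\sum_{n\ge2}(-1)^n\zeta_R(n)\frac{\nu^{n+1}}{n+1}.
$$

## References

1. W. Selke, Phys. Rep. **170**, 213 (1988).
2. J. Villain and P. Bak, J. Physique **42**, 657 (1981).
3. I. Peschel and V. J. Emery, Z. Phys. B **43**, 241 (1981).
4. H. Rieger and G. Uimin, Z. Phys. B **101**, 597 (1996); cond-mat/9604051.
5. P. Ruján, Phys. Rev. B **24**, 6620 (1981).
6. E. Sela and R. G. Pereira, arXiv:1103.2473.
7. R. Verresen, A. Vishwanath and F. Pollmann, arXiv:1903.09179. Their parameters are $g=\mu/2$ and $U=1/\lambda_1$.
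8. M. Cea, M. Grossi, S. Monaco, E. Rico, L. Tagliacozzo and S. Vallecorsa, arXiv:2402.11022.
9. M. Beccaria, M. Campostrini and A. Feo, Phys. Rev. B **76**, 094410 (2007); cond-mat/0702676.
10. T. Shirahata and T. Nakamura, Phys. Rev. B **65**, 024402 (2001).
11. Y. Hu and P. Charbonneau, arXiv:2012.09747.
12. T. Shirakura, F. Matsubara and N. Suzuki, Phys. Rev. B **90**, 144410 (2014).
13. E. Rastelli, S. Regina and A. Tassi, Phys. Rev. B **81**, 094425 (2010).
14. S. Keiser and J. Machta, arXiv:2606.00882.
15. F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
16. J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974); J. V. José, L. P. Kadanoff, S. Kirkpatrick and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).
17. G. Gómez-Santos, Phys. Rev. Lett. **70**, 3780 (1993).
18. A. Shashi, L. I. Glazman, J.-S. Caux and A. Imambekov, arXiv:1103.4176.
19. S. Kiedrzyński, E. Witkowska and M. Panfil, arXiv:2509.02314; O. Gamayun and M. Panfil, arXiv:2601.15108.
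20. Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995). We use the normalization of S. Lukyanov and A. Zamolodchikov, Nucl. Phys. B **493**, 571 (1997).
21. I. Affleck and M. Oshikawa, Phys. Rev. B **60**, 1038 (1999).
22. P. Kattel and T. Giamarchi, arXiv:2610.37761.
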